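\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newenvironment{proof}{\par\noindent{\it Proof.}}{\hfill$\square$\par\medskip}
\newenvironment{proofof}[1]{\par\medskip\noindent\textbf{\emph{Proof of #1.}}}{\hfill$\square$\par\medskip}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tmr}{tmr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}

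\begin{document}

\title{The inversion number of $k$-joins and explicit tournaments\\ with large inversion number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{inversion number} $\inv(D)$ of an oriented graph $D$ is the least number of steps that make $D$ acyclic, where one step reverses all arcs inside a set of vertices. A random tournament of order $n$ has inversion number $(1-o(1))n$, but no explicit family exceeding $n/2$ was known. For every fixed $\eps>0$ we construct, in deterministic polynomial time, tournaments of order $n$ with inversion number at least $(\frac34-\eps)n$. They are $k$-joins of small tournaments. We also show that almost every tournament $D$ of order $m$ has the property that, for all $k$, the $k$-join of $k$ copies of $D$ has inversion number at least $(\frac23-\eps)km$. As an application we construct dijoins for which additivity of the inversion number fails by a constant factor, as asked for by Behague and Cromwell. Finally, we prove that the inversion number of every $k$-join is at least half the sum of the inversion numbers of its factors, and the constant $\frac12$ is best possible.
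\end{abstract}

\section{Introduction}

All digraphs below are finite non-empty oriented graphs. To \emph{invert} a set $X\subseteq V(D)$ is to reverse each arc of $D$ whose two ends lie in $X$. A family of sets is a \emph{decycling family} of $D$ if inverting all its members leaves an acyclic digraph. The smallest size of such a family is the \emph{inversion number} $\inv(D)$, and $\inv(n)$ is its maximum over the oriented graphs of order $n$. These parameters go back to Belkhechine et al.~\cite{BBBP}. We study two questions about them: how $\inv$ behaves under the following operations, and how to construct tournaments for which it is large.

\begin{definition}
Let $H$ be a tournament on $\{1,\dots,k\}$ and let $D_1,\dots,D_k$ be disjoint oriented graphs. The \emph{blow-up} $H[D_1,\dots,D_k]$ is their union together with all arcs from $D_i$ to $D_j$ for each arc $ij$ of $H$. If the arcs of $H$ are the pairs $ij$ with $i<j$, it is called the \emph{$k$-join} with \emph{factors} $D_1,\dots,D_k$ and is written $[D_1,\dots,D_k]$. We write $[D]_k$ for the $k$-join of $k$ copies of $D$, and $L\Rightarrow R$ for the \emph{dijoin} $[L,R]$.
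\end{definition}

Decycling the factors separately shows that $\inv([D_1,\dots,D_k])\le\sum_i\inv(D_i)$. The dijoin conjecture of Bang-Jensen et al.~\cite{BSH} asserted that equality always holds. Alon et al.~\cite{APSSW} and Aubian et al.~\cite{AHH} found dijoins that save one inversion. On the positive side, Wang, Yang and Lu~\cite{WYL} proved equality for $L\Rightarrow R$ when $\inv(L)=1$ and $\inv(R)$ is even, and Behague and Gaudart-Wifling~\cite{BG} dealt with a factor of inversion number $2$. Very recently the conjecture was shown to fail by a constant factor.

\begin{theorem}[Behague and Cromwell \cite{BC}, Williams \cite{Wil}]\label{thm:BC}
For every $\eps>0$ there are tournaments $L$ and $R$ with arbitrarily large inversion numbers such that $\inv(L\Rightarrow R)\le(\frac12+\eps)(\inv(L)+\inv(R))$.
\end{theorem}

For a dijoin the constant $\frac12$ is forced by the trivial bound $\max\{\inv(L),\inv(R)\}$. For a $k$-join the trivial bound guarantees only a fraction $1/k$ of the sum, and one might expect the loss to compound as $k$ grows. Our first result shows that it does not.

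\begin{theorem}\label{thm:half}
For all oriented graphs $D_1,\dots,D_k$,
\[
\inv([D_1,\dots,D_k])\ge\frac12\sum_{i=1}^k\inv(D_i).
\]
\end{theorem}

The joins $[L,R,\dots,L,R]$, with $L$ and $R$ as in Theorem~\ref{thm:BC}, show that $\frac12$ cannot be improved, however many factors there are. The bound carries over to blow-ups.

\begin{cor}\label{cor:blowup}
For every tournament $H$ of order $k$ and all oriented graphs $D_1,\dots,D_k$, we have $\inv(H[D_1,\dots,D_k])\ge\frac12\sum_{i}\inv(D_i)-\inv(H)$.
\end{cor}

We turn to constructions. Alon et al.~\cite{APSSW} and Aubian et al.~\cite{AHH} proved that $\inv(n)=(1-o(1))n$, by showing that a random tournament has inversion number $n-O(\sqrt{n\log n})$. Their arguments produce no example, which led to the following problem.

\begin{problem}[Alon et al.\ {\cite[Problem 6]{APSSW}}]\label{prob}
Give an explicit construction of tournaments of order $n$ whose inversion number is closer to $\inv(n)$.
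\end{problem}

At that time the record was $n/3$, attained by joins of directed triangles~\cite{PKT}. Wang, Yang and Lu~\cite{WYL} reached $n/3+1$ with blow-ups. Mao~\cite{Mao} then proved that reversing the Hamiltonian path of a transitive tournament gives inversion number $\lfloor(n-1)/2\rfloor$, and this has remained the best explicit value (see~\cite{Wil}). A natural idea is to find small tournaments with large inversion number by exhaustive search and to join them. By Theorem~\ref{thm:half} this gives $(\frac12-o(1))n$, and the examples behind Theorem~\ref{thm:BC} show that it may give no more. Our main result is that a suitable choice of the factors goes well beyond $n/2$.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ there is a deterministic algorithm which, given a sufficiently large integer $n$, runs in time polynomial in $n$ and outputs a tournament $T$ of order $n$ with
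\[
\inv(T)\ge\Big(\frac34-\eps\Big)n.
\]
\end{theorem}

The factors used in Theorem~\ref{thm:main} have order $O(\sqrt{\log n})$, and the exponent in the running time depends on $\eps$. With a smaller constant, a single factor of bounded order is enough.

\begin{theorem}\label{thm:power}
For every $\eps>0$, a uniformly random tournament $D$ of order $m$ has the following property with probability tending to $1$ as $m\to\infty$:
\[
\inv([D]_k)\ge\Big(\frac23-\eps\Big)km\qquad\text{for all }k\ge1.
\]
Such a tournament $D$ can be found by a finite search that depends only on $\eps$.
\end{theorem}

The proofs of Theorem~\ref{thm:BC} are probabilistic, and Behague and Cromwell~\cite[Section 4]{BC} asked for explicit tournaments on which additivity fails badly. We give a polynomial-time construction in which $\inv(L\Rightarrow R)$ is at most about $\frac23$ of $\inv(L)+\inv(R)$.

\begin{theorem}\label{thm:fail}
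For every fixed $\eps>0$ there is a deterministic algorithm which, given a sufficiently large integer $n$, runs in time polynomial in $n$ and outputs tournaments $L$ and $R$ of order $n$ with
\[
\inv(L)\ge\Big(\frac34-\eps\Big)n,\qquad \inv(R)\ge\Big(\frac34-\eps\Big)n,\qquad \inv(L\Rightarrow R)\le(1+\eps)n.
\]
\end{theorem}

We do not reach $(1-o(1))n$ in Problem~\ref{prob}, and $\frac34$ is the limit of our argument (Remark~\ref{rem:limit}). We expect that repeated factors do not really cost anything.

\begin{conjecture}
Theorem~\ref{thm:power} holds with $\frac34$ in place of $\frac23$.
\end{conjecture}

The proofs attach a binary self-dual code to each tournament. The transitive order reached by a decycling family becomes a perfect matching of the coordinates, and the inversions saved correspond to codewords that are constant on the matched pairs. For a $k$-join, the matching connects the codes of the factors along a regular multigraph. We order this multigraph so that the codewords can be counted a few factors at a time.

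Several ingredients have precedents. The link between tours and nullity over $\F$ is in the spirit of Cohn and Lempel~\cite{CL} and of Bouchet's isotropic systems~\cite{Bou}, and a code assembled from small codes along a graph is a Tanner code~\cite{Tan}. Mao~\cite{Mao} also obtains a triangular system from consecutive vertices of the final order. Our ordering of the multigraph is built on the median placement rule of Biedl et al.~\cite{Biedl}.

We now fix some notation. All linear algebra is over $\F$, logarithms are to base $2$, $[k]=\{1,\dots,k\}$ and $t^+=\max\{t,0\}$. We write $u\to v$ when $uv$ is an arc. A symmetric matrix $M$ indexed by the vertices of a tournament $T$ is a \emph{decycling matrix} if reversing the arcs $uv$ with $M_{uv}=1$ makes $T$ transitive; its diagonal is arbitrary. The least rank of a decycling matrix is denoted by $\tmr(T)$. We use two known facts.

\begin{observation}[Bang-Jensen et al.\ \cite{BSH}]\label{obs:extend}
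The inversion number of a subdigraph of $D$ is at most $\inv(D)$. Every oriented graph can be completed to a tournament with the same inversion number.
\end{observation}

\begin{lemma}[Behague et al.\ {\cite[Corollary 3.2]{BJMO}}]\label{lem:tmr}
Every tournament $T$ satisfies $\tmr(T)\le\inv(T)\le\tmr(T)+1$. If a decycling matrix $M$ of $T$ has a non-zero diagonal entry, then $\inv(T)\le\rank(M)$.
\end{lemma}

Section~\ref{sec:half} introduces the codes and proves Theorem~\ref{thm:half} and Corollary~\ref{cor:blowup}. Section~\ref{sec:explicit} proves Theorems~\ref{thm:main} to~\ref{thm:fail}.

\section{Proof of Theorem~\ref{thm:half}}\label{sec:half}

\subsection{The code of a tournament}

Let $D$ be a tournament with vertex set $V$ and order $m$, and let $*$ be a new symbol. Each $v\in V\cup\{*\}$ has two \emph{ports} $v^0$ and $v^1$, which are called \emph{twins}. Let $P(D)$ be the set of these $2m+2$ ports. For $a\in\F$ and $x\in\F^V$, define $c=c_D(a,x)\in\F^{P(D)}$ by
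\[
c(v^0)=a+\sum_{u\to v}x_u,\qquad c(v^1)=c(v^0)+x_v\qquad(v\in V),
\]
\[
c(*^0)=a,\qquad c(*^1)=a+\sum_{u\in V}x_u.
\]
The map $c_D$ is linear and injective. Its image $C(D)$ has dimension $m+1$, and $c_D(1,0)$ is the all-ones vector. The next lemma says that $C(D)$ is a self-dual code.

\begin{lemma}\label{lem:dual}
We have $c\cdot c'=0$ for all $c,c'\in C(D)$. In particular, every vector of $C(D)$ has even weight.
\end{lemma}

\begin{proof}
The entries of $c_D(a,x)$ add up to $\sum_vx_v+\sum_ux_u=0$, so $c_D(1,0)$ is orthogonal to $C(D)$. It remains to consider $c=c_D(0,x)$ and $c'=c_D(0,y)$. The two ports of $v\in V$ contribute
\[
y_v\sum_{u\to v}x_u+x_v\sum_{u\to v}y_u+x_vy_v
\]
to $c\cdot c'$. Since $D$ is a tournament, the sum of these terms over $v$ is $(\sum_ux_u)(\sum_vy_v)$. This is also the contribution of the ports of $*$.
\end{proof}

A \emph{wire} is a pair of distinct ports. A vector \emph{respects} a set of wires if it takes equal values at the two ends of each of them. A \emph{tour} is a perfect matching of the ports by wires which, together with the twin pairs, forms a single cycle.

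A decycling matrix of $D$ is determined by the order $v_1<\dots<v_m$ of the transitive tournament that it produces and by its diagonal $d\in\F^V$. Every pair $(<,d)$ occurs, and we denote the corresponding matrix by $M(<,d)$. Call $v^{d_v}$ the \emph{entrance} of $v$ and its twin the \emph{exit} of $v$. Let $\mu(<,d)$ be the tour that joins $*^0$ to the entrance of $v_1$, the exit of $v_i$ to the entrance of $v_{i+1}$ for $i<m$, and the exit of $v_m$ to $*^1$.

\begin{lemma}\label{lem:kernel}
For all $a$ and $x$, we have $M(<,d)x=0$ if and only if $c_D(a,x)$ respects $\mu(<,d)$.
\end{lemma}

\begin{proof}
Put $M=M(<,d)$. For $u\ne v$ we have $M_{vu}=1$ if and only if exactly one of $u<v$ and $u\to v$ holds. Therefore
\[
(Mx)_v=\sum_{u<v}x_u+\sum_{u\to v}x_u+d_vx_v.
\]
So $Mx=0$ if and only if, for every $v$, the value of $c_D(a,x)$ at the entrance of $v$ is $a+\sum_{u<v}x_u$. The values at the entrance and the exit of $v$ differ by $x_v$. By induction along the order, this condition holds if and only if the first $m$ wires of the tour are respected, and in that case the last wire is respected too.
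\end{proof}

Now let $T=[D_1,\dots,D_k]$ be a join of tournaments, with $V_i=V(D_i)$. Split $x\in\F^{V(T)}$ into pieces $x_i\in\F^{V_i}$. Given $a\in\F$, put
\begin{equation}\label{eq:shift}
a_1=a,\qquad a_{i+1}=a_i+\sum_{v\in V_i}x_v.
\end{equation}
Then $c_T(a,x)$ agrees with $c_{D_i}(a_i,x_i)$ on the ports of the vertices of $V_i$. The latter vector has the values $a_i$ and $a_{i+1}$ at the two extra ports of $D_i$, which we call $*_i^0$ and $*_i^1$.

\begin{lemma}\label{lem:join}
Let $T=[D_1,\dots,D_k]$ be a join of tournaments, of total order $n$. There is a tour $\mu$ on the disjoint union of $P(D_1),\dots,P(D_k)$ such that the space $K$ of vectors in $\bigoplus_iC(D_i)$ that respect $\mu$ satisfies
\[
\tmr(T)=n+1-\dim K.
\]
\end{lemma}

\begin{proof}
Identify the ports $*^0$ and $*^1$ of $T$ with $*_1^0$ and $*_k^1$. By~\eqref{eq:shift}, $C(T)$ is then identified with the space of vectors in $\bigoplus_iC(D_i)$ that respect the wires $\{*_i^1,*_{i+1}^0\}$ for $i<k$. Take a decycling matrix $M(<,d)$ of $T$ of minimum rank, and let $\mu$ consist of these $k-1$ wires and the wires of $\mu(<,d)$. Together with the twin pairs, the two kinds of wires form two paths from $*_1^0$ to $*_k^1$, so $\mu$ is a tour. By Lemma~\ref{lem:kernel}, $K$ corresponds to the pairs $(a,x)$ with $x\in\ker M(<,d)$.
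\end{proof}

\subsection{Joins and blow-ups}

\begin{proofof}{Theorem~\ref{thm:half}}
Complete the join to a tournament with the same inversion number. This tournament is a join of completions of the $D_i$, so by Observation~\ref{obs:extend} we may assume that every $D_i$ is a tournament. Let $T=[D_1,\dots,D_k]$ have order $n$, and let $M=M(<,d)$ be a decycling matrix of $T$ of minimum rank.

Fix $i$. A \emph{run} is a maximal interval of $(V(T),<)$ contained in $V_i$. Let $\mu_i$ be the set of wires of $\mu(<,d)$ that join two vertices of the same run. The ports of $P(D_i)$ not covered by $\mu_i$ are called \emph{loose}. They are $*_i^0$, $*_i^1$, and one port at each end of each run.

We divide the loose ports into \emph{low} and \emph{high} ones. The port $*_i^0$ is low and $*_i^1$ is high. A loose port of a run is low if $\mu(<,d)$ joins it to $*^0$ or to a vertex of $V_1\cup\dots\cup V_{i-1}$. Otherwise it is joined to $*^1$ or to a vertex of $V_{i+1}\cup\dots\cup V_k$, and it is high. Define subspaces of $\F^{V_i}$ by
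\begin{align*}
Z_i&=\{y: c_{D_i}(0,y)\text{ respects }\mu_i\},\\
U_i&=\{y\in Z_i: c_{D_i}(0,y)\text{ is constant on the low ports}\},\\
W_i&=\{y\in Z_i: c_{D_i}(0,y)\text{ is constant on the high ports}\}.
\end{align*}

\begin{claim}\label{cl:filter}
$\dim\ker M\le\sum_i\dim U_i$ and $\dim\ker M\le\sum_i\dim W_i$.
\end{claim}

\begin{proof}
Let $x\in\ker M$ and $c=c_T(0,x)$, and define $a_i$ by~\eqref{eq:shift} with $a=0$. By Lemma~\ref{lem:kernel}, $c$ respects $\mu(<,d)$. The vectors $c_{D_i}(a_i,x_i)$ and $c_{D_i}(0,x_i)$ differ by a constant, so $x_i\in Z_i$.

If $x_1,\dots,x_{i-1}$ are all zero, then $a_i=0$ and $c$ vanishes at $*^0$ and at all ports of $V_1\cup\dots\cup V_{i-1}$. Thus $c_{D_i}(a_i,x_i)$ vanishes on the low ports, and $x_i\in U_i$. Filtering $\ker M$ by the first non-zero piece gives the first inequality.

If $x_{i+1},\dots,x_k$ are all zero, then $c$ equals $a_{i+1}$ at $*^1$ and at all ports of $V_{i+1}\cup\dots\cup V_k$. Thus $c_{D_i}(a_i,x_i)$ equals $a_{i+1}$ on the high ports, and $x_i\in W_i$. Filtering by the last non-zero piece gives the second inequality.
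\end{proof}

\begin{claim}\label{cl:local}
$\inv(D_i)\le\codim U_i+\codim W_i$, where codimensions are taken in $\F^{V_i}$.
\end{claim}

\begin{proof}
Put $Y=U_i\cap W_i$. The right-hand side equals $\codim Y+\codim(U_i+W_i)$. For $y\in Y$, the vector $c_{D_i}(0,y)$ equals $0$ on the low ports and $s(y)=\sum_vy_v$ on the high ports. Choose $y_0\in Y$ with $s(y_0)=1$ if there is one, and let $y_0=0$ otherwise. Label each loose port with its value in $c_{D_i}(0,y_0)$. For every $y\in Y$, the vector $c_{D_i}(0,y)$ is then constant on the loose ports with a given label.

Form a multigraph on $\{0,1\}$ in which each run is an edge joining the labels of its two loose ports. If $y_0=0$, all edges are loops at $0$. Suppose that $y_0\ne0$. The vector $c_{D_i}(0,y_0)$ has even weight and respects $\mu_i$, so an even number of loose ports have label $1$. One of them is $*_i^1$. Hence the vertex $1$ has odd degree, and so does the vertex $0$. In both cases there is an Euler trail from the label of $*_i^0$ to the label of $*_i^1$.

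Concatenate the runs in the order given by this trail. If a run is traversed backwards, reverse its order and change its diagonal entries; this does not change the wires inside it. We obtain a decycling matrix $M'$ of $D_i$ whose tour consists of $\mu_i$ and of wires between loose ports with equal labels. By Lemma~\ref{lem:kernel}, $Y\subseteq\ker M'$, so $\rank(M')\le\codim Y$. We finish with Lemma~\ref{lem:tmr}, in three cases.

\textbf{Case 1.} $Z_i\ne\F^{V_i}$. Then $\codim(U_i+W_i)\ge1$, and it suffices to note that $\inv(D_i)\le\rank(M')+1$.

\textbf{Case 2.} There are at least two runs. Then the trail visits some label twice, so it contains a non-empty closed subtrail. Traversing this subtrail backwards gives a second decycling matrix whose kernel contains $Y$, with a diagonal different from that of $M'$. One of the two matrices has a non-zero diagonal entry, so $\inv(D_i)\le\codim Y$.

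\textbf{Case 3.} $Z_i=\F^{V_i}$ and there is one run. The tour of $M'$ has just two wires outside $\mu_i$. A vector of even weight that respects $\mu_i$ and one of these wires also respects the other. Hence $\rank(M')\le1$. A symmetric matrix of rank $1$ has a non-zero diagonal entry, so $\inv(D_i)\le\rank(M')\le\codim Y$.
\end{proof}

By the two claims,
\[
2\inv(T)\ge2n-2\dim\ker M\ge\sum_{i=1}^k(\codim U_i+\codim W_i)\ge\sum_{i=1}^k\inv(D_i),
\]
as required.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:blowup}}
Take a minimum decycling family of $H$ and replace each vertex $i$ in its sets by $V(D_i)$. Inverting these $\inv(H)$ sets turns the blow-up into a $k$-join whose factors are, in some order, the $D_i$ or their reverses. Reversing all arcs preserves the inversion number, and one inversion changes it by at most one. Now apply Theorem~\ref{thm:half}.
\end{proofof}

\begin{remark}\rm
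Wang, Yang and Lu~\cite{WYL} conjectured that $\inv(H[D_1,\dots,D_k])=k+\inv(H)$ whenever $\inv(H)\ge2$ is even and every $D_i$ has inversion number $1$. This is false. Let $H$ consist of the transitive tournament on $[4]$ and a vertex $5$ with $5\to1$, $2\to5$, $5\to3$ and $4\to5$. Then $\inv(H)=2$ by~\cite{BSH}. Let every $D_i$ be a directed triangle, $V(D_5)=\{p,q,r\}$ and $X=V(D_1)\cup V(D_3)$. After inverting $X\cup\{p,q\}$ and $X\cup\{r\}$, we have the join of $D_1,\dots,D_4$ and a transitive triangle. So the blow-up has inversion number at most $6$, and not $7$.
\end{remark}

\section{Explicit constructions}\label{sec:explicit}

In this section every factor is a tournament on $[m]$, so all factors have the same set $P$ of $2m+2$ ports. Let $T=[D_1,\dots,D_k]$, and take $\mu$ and $K$ from Lemma~\ref{lem:join}. Let $G$ be the multigraph on $[k]$ that has, for each wire of $\mu$, an edge between the factors containing its two ends. With loops counted twice, $G$ is $(2m+2)$-regular and has $k(m+1)$ edges. Our task is to bound $\dim K$, although we have no control over $G$.

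For $S\subseteq[k]$, let $Q$ be a set of ports of factors in $S$ that are wired to factors outside $S$. Denote by $K(S,Q)$ the space of vectors in $\bigoplus_{i\in S}C(D_i)$ that vanish on $Q$ and respect all wires with both ends in $S$.

\begin{lemma}\label{lem:parts}
Let $S_1,\dots,S_q$ be a partition of $[k]$, and let $e'$ be the number of edges of $G$ between different parts. Let $Q_t^-$ and $Q_t^+$ be the sets of ports of $S_t$ wired to earlier and to later parts, respectively, and put $Q_t=Q_t^-\cup Q_t^+$. Then
\begin{align}
\dim K&\le\sum_{t=1}^q\dim K(S_t,Q_t^-),\label{eq:forward}\\
\dim K&\le\frac{e'}2+\sum_{t=1}^q\dim K(S_t,Q_t).\label{eq:cut}
\end{align}
\end{lemma}

\begin{proof}
If a vector of $K$ vanishes on $S_1,\dots,S_{t-1}$, then its restriction to $S_t$ lies in $K(S_t,Q_t^-)$. Filtering $K$ by the first part on which a vector is non-zero gives~\eqref{eq:forward}. By symmetry, \eqref{eq:forward} also holds with $Q_t^+$ in place of $Q_t^-$.

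The two ends of a respected wire contribute equally to a scalar product. So, by Lemma~\ref{lem:dual}, the restrictions to $Q_t$ of the vectors of $K(S_t,\emptyset)$ form a self-orthogonal space. Hence $\dim K(S_t,\emptyset)\le|Q_t|/2+\dim K(S_t,Q_t)$. The spaces $K(S_t,Q_t^-)$ and $K(S_t,Q_t^+)$ lie in $K(S_t,\emptyset)$ and intersect in $K(S_t,Q_t)$, so
\[
\dim K(S_t,Q_t^-)+\dim K(S_t,Q_t^+)\le\frac{|Q_t|}2+2\dim K(S_t,Q_t).
\]
Summing over $t$ and using $\sum_t|Q_t|=2e'$ gives~\eqref{eq:cut}.
\end{proof}

\subsection{Ordering a multigraph}

The \emph{imbalance} of an orientation of a multigraph is $\sum_v|d^+(v)-d^-(v)|$, where a loop adds one to both the out-degree $d^+$ and the in-degree $d^-$. We will see that $\dim K$ is essentially at most a quarter of the imbalance, provided that all directed cycles stay within parts of bounded size. Inserting each vertex at the median of its neighbours, as in~\cite{Biedl}, gives a good acyclic orientation when there are no edges of high multiplicity. The parts in the next lemma absorb such edges.

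\begin{lemma}\label{lem:order}
For every $\delta\in(0,1)$ there is an integer $j$ with the following property. Let $G$ be a regular multigraph with $k$ vertices and $e\ge1$ edges. Then $V(G)$ has a linear order and a partition into intervals of size at most $j$ such that, if $e_0$ is the number of non-loop edges inside the intervals, then
\begin{enumerate}
\item[\rm(a)] directing all edges forwards gives imbalance at most $(1+\delta)e+e_0$;
\item[\rm(b)] after reversing some edges inside the intervals, the imbalance is at most $(1+\delta)e+k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the degree of $G$, so that $e=Nk/2$. Define
\[
\Delta_0=1,\qquad j_t=(\Delta_t+1)^{\Delta_t},\qquad \Delta_{t+1}=\lceil4j_t/\delta\rceil,
\]
and put $j=j_{\lceil2/\delta\rceil}$. For distinct vertices $u,v$, let $w(u,v)$ be the number of edges between them. The ranges $[N/\Delta_{t+1},N/\Delta_t)$ are disjoint. So for some $t<\lceil2/\delta\rceil$, at most $\delta e/2$ edges join pairs whose multiplicity lies in the range with index $t$. Call these edges \emph{medium}, and call a pair $u,v$ \emph{heavy} if $w(u,v)\ge N/\Delta_t$. The heavy pairs form a graph of maximum degree at most $\Delta_t$. Colour this graph properly with $\Delta_t+1$ colours.

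We insert the vertices one at a time, in non-decreasing order of colour, maintaining a linear order divided into intervals. When $v$ is inserted, its \emph{old} edges are those that join it to vertices already present. If it has none, place it at the end as a new interval. Otherwise choose a vertex $u$ such that at most half of the old edges of $v$ go to vertices before $u$, and at most half go to vertices after $u$. Let $S$ be the interval containing $u$.
\begin{itemize}
\item If $v$ forms a heavy pair with some vertex of $S$, then $v$ is added to $S$, and we put $X=\{u\}$.
\item Otherwise $v$ becomes a new interval, and we put $X=S$.
\end{itemize}
Let $\ell$, $\beta_v$ and $r$ be the numbers of old edges of $v$ that go before $X$, into $X$ and after $X$. By the choice of $u$ we have $|\ell-r|\le\beta_v$. Place $v$ immediately after $X$ if $\ell\le r$, and immediately before $X$ otherwise. The numbers of old edges of $v$ on its two sides then differ by at most $\beta_v$, and later insertions do not affect this. All parts remain intervals.

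Each vertex of an interval, except the one that created it, forms a heavy pair with a vertex of that interval of strictly smaller colour. So the interval lies within distance $\Delta_t$ of its creator in the graph of heavy pairs. Its size is at most $1+\Delta_t+\dots+\Delta_t^{\Delta_t}\le j_t\le j$.

Suppose that $v$ creates a new interval and has old edges. It forms no heavy pair with $S$, so at most $j_tN/\Delta_{t+1}\le\delta N/4$ of its edges to $S$ are not medium. The sum of $\beta_v$ over all such $v$ is therefore at most $\delta Nk/4+\delta e/2=\delta e$. The sum of $\beta_v$ over the vertices added to existing intervals is at most $e_0$.

Direct all edges forwards. The old edges of $v$ contribute at most $\beta_v$ to $|d^+(v)-d^-(v)|$, loops contribute nothing, and each other edge at $v$ contributes at most one. Each non-loop edge is old for exactly one of its ends, so the contributions of the last kind add up to at most $e$. This proves (a).

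For (b), consider a vertex $v$ that was added to an existing interval. Since $|\ell-r|\le\beta_v=w(u,v)$, we can redirect the edges between $u$ and $v$ so that the old edges of $v$ contribute at most one at $v$. These edges are not old for $u$, so our estimate at $u$ does not depend on their direction. Doing this for every such $v$ replaces $e_0$ by $k$ in the bound.
\end{proof}

\subsection{Random factors}

The next lemma says that, for a bounded number of factors, the codes of random tournaments have almost as few solutions to a given linear system as any subspaces of the same dimension. It allows a tournament to be used more than once.

\begin{lemma}\label{lem:random}
Fix an integer $j$ and $\delta\in(0,1)$, and let $m$ be sufficiently large. Let $S$ be a set of size at most $j$ and let $f:S\to[s]$ be surjective. Let $E$ be a subspace of $\bigoplus_{i\in S}\F^P$, let $B_1,\dots,B_s$ be subspaces of $\F^P$ of dimension $m+1$, and put $\nu=\dim(E\cap\bigoplus_{i\in S}B_{f(i)})$. If $D_1,\dots,D_s$ are independent uniformly random tournaments on $[m]$, then
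\[
\Pr\Big[\dim\Big(E\cap\bigoplus_{i\in S}C(D_{f(i)})\Big)>\nu+\delta m\Big]\le2^{-\delta^2m^2/(10j^2)}.
\]
\end{lemma}

\begin{proof}
We first show that if $0\le\rho\le m$ and $c_1,\dots,c_\rho\in\F^P$ are linearly independent, then a random tournament $D$ satisfies
\begin{equation}\label{eq:prob}
\Pr[c_1,\dots,c_\rho\in C(D)]\le2^{-(\rho-1)(m-\rho)}.
\end{equation}
If $c_l=c_D(a_l,x_l)$, then $a_l$ and $x_l$ can be read from $c_l$ without knowing $D$. Unless the probability is zero, the pairs $(a_l,x_l)$ are linearly independent, so the $x_l$ span a space of dimension $\rho'\in\{\rho-1,\rho\}$. Choose a set $I$ of $\rho'$ vertices onto which this space projects isomorphically, and reveal all arcs except those between $I$ and $[m]\setminus I$. For each $v\notin I$, the equations $c_l(v^0)=a_l+\sum_{u\to v}x_l(u)$ allow at most one choice of the $\rho'$ arcs between $v$ and $I$. So the probability is at most $2^{-\rho'(m-\rho')}$, which gives~\eqref{eq:prob}.

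Put $r=\lfloor\delta m/(4j^2)\rfloor$, so that $rj\le m$. Let $X$ be the number of $r$-tuples of vectors in $E\cap\bigoplus_iC(D_{f(i)})$. An $r$-tuple in $E^r$ has $r|S|$ components in $\F^P$, and we say that a component indexed by $i\in S$ has \emph{type} $f(i)$. Let $n_t=r|f^{-1}(t)|$, and let $R_t\subseteq\F^{n_t}$ be the space of linear relations among the components of type $t$. Call $R=(R_1,\dots,R_s)$ the \emph{pattern} of the tuple. There are at most $\prod_t2^{n_t^2}\le2^{(rj)^2}$ patterns.

Fix a pattern $R$ and put $\rho_t=n_t-\dim R_t$. Let $E_R$ be the subspace of $E^r$ consisting of the tuples that satisfy all relations in $R$. For each $t$ there are $\rho_t$ positions of type $t$ such that, in every tuple of $E_R$, the components in these positions span all components of type $t$. Requiring them to lie in $B_t$ imposes at most $(m+1)\rho_t$ linear conditions, since $B_t$ has codimension $m+1$. A tuple of $E_R$ that satisfies these conditions for all $t$ lies in $(E\cap\bigoplus_iB_{f(i)})^r$. Hence
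\[
\dim E_R\le r\nu+(m+1)\sum_t\rho_t.
\]
By~\eqref{eq:prob} and independence, a tuple with pattern exactly $R$ is counted by $X$ with probability at most $\prod_t2^{-(\rho_t-1)(m-\rho_t)}$. Now $(m+1)\rho_t-(\rho_t-1)(m-\rho_t)=m+\rho_t^2$ and $\sum_t\rho_t^2\le(rj)^2$. Summing over the patterns gives
\[
\mathbb{E}[X]\le2^{r\nu+jm+2(rj)^2}\le2^{r\nu+jm+r\delta m/2}.
\]
The event in the lemma implies $X>2^{r(\nu+\delta m)}$. By Markov's inequality its probability is at most $2^{jm-r\delta m/2}$, which is at most $2^{-\delta^2m^2/(10j^2)}$ for large $m$.
\end{proof}

A \emph{diagram} on a set $S$ consists of disjoint wires on $S\times P$, each with one end designated as its \emph{head}, and a set of \emph{grounded} ports that lie on no wire. For $i\in S$, let $d^-(i)$ be the number of heads and grounded ports in $\{i\}\times P$. Given tournaments $(D_i)_{i\in S}$, a \emph{solution} of the diagram is a vector in $\bigoplus_{i\in S}C(D_i)$ that respects the wires and vanishes on the grounded ports. A diagram is \emph{closed} if every port is wired or grounded, and the wires and twin pairs together form at most one cycle.

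\begin{definition}
A family $(D_i)_{i\in S}$ of tournaments on $[m]$ is \emph{$\delta$-generic} if, for every diagram on $S$, the space of solutions has dimension at most
\[
\sum_{i\in S}(m+1-d^-(i))^++\delta m.
\]
A tournament $D$ on $[m]$ is \emph{$(j,\delta)$-rigid} if it is $\delta$-generic as a family with one member and, for every closed diagram on at most $j$ copies of $D$, the space of solutions has dimension at most $\delta m+1$.
\end{definition}

\begin{lemma}\label{lem:generic}
For every integer $j$ and every $\delta\in(0,1)$ there is $\gamma>0$ such that the following hold for all sufficiently large $m$.
\begin{enumerate}
\item[\rm(a)] A family of at most $j$ independent uniformly random tournaments on $[m]$ is $\delta$-generic with probability at least $1-2^{-\gamma m^2}$.
\item[\rm(b)] A uniformly random tournament on $[m]$ is $(j,\delta)$-rigid with probability at least $1-2^{-\gamma m^2}$.
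\end{enumerate}
\end{lemma}

\begin{proof}
There are $2^{O(m\log m)}$ diagrams on a set of size at most $j$. So it suffices to apply Lemma~\ref{lem:random} to each diagram separately, where $E$ is the space of vectors that respect its wires and vanish on its grounded ports.

For (a), let $f$ be a bijection. In each $\{i\}\times P$ select $m+1$ ports, including as many heads and grounded ports as possible, and let $B_i$ be the space of vectors supported on them. A basis of $E\cap\bigoplus_iB_i$ is given by the wires with both ends selected and the selected ports that are neither wired nor grounded. Each of these contains a selected port that is neither a head nor grounded. There are exactly $\sum_i(m+1-d^-(i))^+$ such ports, so $\nu$ is at most this number.

For (b), genericity follows from (a). Given a closed diagram, let $f$ be constant and let $B_1$ be the space of vectors that take equal values on twins. It has dimension $m+1$. A vector in $E\cap\bigoplus_iB_1$ is constant along each path or cycle formed by the wires and twin pairs. Each maximal path ends at a grounded port, and there is at most one cycle. Hence $\nu\le1$.
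\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} to~\ref{thm:fail}}

For any orientation of the multigraph $G$ we have $m+1-d^-(i)=\frac12(d^+(i)-d^-(i))$, and these numbers add up to zero. Therefore
\begin{equation}\label{eq:quarter}
\sum_{i=1}^k(m+1-d^-(i))^+=\frac14\sum_{i=1}^k|d^+(i)-d^-(i)|.
\end{equation}
In the three proofs below we assume $\eps<\frac12$, put $\delta=\eps/3$, take $j$ from Lemma~\ref{lem:order}, and take $\gamma$ from Lemma~\ref{lem:generic}. We also write $e=k(m+1)$.

\begin{proofof}{Theorem~\ref{thm:main}}
Put $m=\lceil\sqrt{(j+1)\log n/\gamma}\,\rceil$ and $k=\lfloor n/m\rfloor$. For large $n$ we have $1/\delta\le m\le\delta n$, and Lemma~\ref{lem:generic} applies.

\begin{claim}\label{cl:find}
In time polynomial in $n$ one can find tournaments $D_1,\dots,D_k$ on $[m]$ such that $(D_i)_{i\in S}$ is $\delta$-generic for every non-empty $S\subseteq[k]$ with $|S|\le j$.
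\end{claim}

\begin{proof}
Call $S$ \emph{bad} if the condition fails for it. There are at most $n^j$ sets to consider. If the $D_i$ are independent and uniformly random, then the expected number of bad sets is at most $n^j2^{-\gamma m^2}\le1/n$. Use the method of conditional expectations~\cite{AS}: fix $D_1,D_2,\dots$ in turn, each time minimising the conditional expectation of the number of bad sets. This expectation never increases, so in the end no set is bad.

There are $2^{\binom m2}=n^{O(1)}$ candidates for each factor. The conditional probability that a given set is bad is computed by listing the at most $2^{j\binom m2}=n^{O(1)}$ choices of its unfixed factors and the $2^{O(m\log m)}=n^{o(1)}$ diagrams, and computing one rank in each case. So the running time is polynomial.
\end{proof}

Let $T_0=[D_1,\dots,D_k]$, and let $\mu$, $K$ and $G$ be as at the start of this section. Apply Lemma~\ref{lem:order} to $G$. Let $S_1,\dots,S_q$ be the intervals in order, and direct the edges of $G$ as in part~(b).

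For each $t$, the wires inside $S_t$, with heads given by the orientation, and the grounded set $Q_t^-$ form a diagram on $S_t$. Its space of solutions is $K(S_t,Q_t^-)$. All edges between different intervals point forwards, so the number $d^-(i)$ in this diagram is the in-degree of $i$ in $G$. By~\eqref{eq:forward}, Claim~\ref{cl:find} and~\eqref{eq:quarter},
\[
\dim K\le\sum_{i=1}^k(m+1-d^-(i))^++\delta mk\le\frac{(1+\delta)e+k}4+\delta mk\le\Big(\frac14+2\delta\Big)km,
\]
where the last step uses $m\ge1/\delta$. Lemmas~\ref{lem:tmr} and~\ref{lem:join} now give
\[
\inv(T_0)\ge km+1-\dim K\ge\Big(\frac34-2\delta\Big)(1-\delta)n\ge\Big(\frac34-\eps\Big)n.
\]
Add $n-km$ sinks to $T_0$, one at a time, to obtain $T$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:power}}
By Lemma~\ref{lem:generic}(b), a random tournament on $[m]$ is $(j,\delta)$-rigid with probability tending to $1$, and rigidity can be checked in finite time. So it suffices to prove the inequality for every $(j,\delta)$-rigid tournament $D$ of order $m\ge1/\delta$. Let $\mu$, $K$ and $G$ correspond to $[D]_k$, and apply Lemma~\ref{lem:order} to $G$. We bound $\dim K$ in two ways.

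First use~\eqref{eq:forward} for the partition into single vertices, taken in the order given by the lemma, and direct all edges forwards. Since $D$ is $\delta$-generic, \eqref{eq:quarter} and Lemma~\ref{lem:order}(a) give
\begin{equation}\label{eq:first}
\dim K\le\frac{(1+\delta)e+e_0}4+\delta mk.
\end{equation}

Next use~\eqref{eq:cut} for the partition into intervals. The wires inside $S_t$, with arbitrary heads, and the grounded set $Q_t$ form a diagram on at most $j$ copies of $D$. It is closed because $\mu$ is a tour. Hence $\dim K(S_t,Q_t)\le\delta m+1$, and
\begin{equation}\label{eq:second}
\dim K\le\frac{e-e_0}2+(\delta m+1)k.
\end{equation}

Add $\frac23$ of~\eqref{eq:first} to $\frac13$ of~\eqref{eq:second}. The terms in $e_0$ cancel, leaving
\[
\dim K\le\Big(\frac13+\frac\delta6\Big)e+\delta mk+\frac k3\le\Big(\frac13+2\delta\Big)km.
\]
Thus $\inv([D]_k)\ge km+1-\dim K\ge(\frac23-\eps)km$.
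\end{proofof}

For the last theorem we use the coupling found by Williams~\cite{Wil}; Behague and Cromwell~\cite{BC} give a closely related one. We include the short proof.

\begin{lemma}[Williams \cite{Wil}]\label{lem:couple}
There is a bijection $D\mapsto D'$ of the set of tournaments on $[m]$, computable in time polynomial in $m$, such that $\inv(D\Rightarrow D')\le m$ for all $D$.
\end{lemma}

\begin{proof}
Let $J$ be the $m\times m$ matrix with $J_{uv}=1$ exactly when $u\ge v$. The map $A\mapsto B=(A^t)^{-1}J$ is a bijection from upper to lower unitriangular matrices. Start from the transitive tournament $1<\dots<m$. Let $D$ be obtained by reversing the pairs $uv$ with $(A^tA)_{uv}=1$, and $D'$ by reversing those with $(B^tB)_{uv}=1$. The rows of $A$ can be recovered one after another from the off-diagonal entries of $A^tA$, and likewise for $B$. So $A\mapsto D$ and $B\mapsto D'$ are bijections.

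In $D\Rightarrow D'$, invert the $m$ sets whose indicator vectors are the rows of the block matrix $(A\ \ B)$. Both factors become transitive. The arc from the vertex $u$ of $D$ to the vertex $v'$ of $D'$ is reversed exactly when $(A^tB)_{uv}=J_{uv}=1$. The result is the transitive tournament $1'<1<2'<2<\dots<m'<m$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:fail}}
Take $m$ and $k$ as in the proof of Theorem~\ref{thm:main}. If $D_1,\dots,D_k$ are independent and uniformly random, then so are $D_1',\dots,D_k'$. The expected total number of bad sets for the two sequences is at most $2/n<1$. So the algorithm of Claim~\ref{cl:find}, applied to this total, finds $D_1,\dots,D_k$ such that neither sequence has a bad set. Put $L_0=[D_1,\dots,D_k]$ and $R_0=[D_1',\dots,D_k']$. As before, both have inversion number at least $(\frac34-\eps)n$.

Any tournament of order $2k$ can be turned into any other on the same vertices by at most $2k$ inversions, by correcting the arcs at one vertex at a time. Blow up these inversions, and then invert each factor that has been reversed. In this way at most $4k$ inversions turn $L_0\Rightarrow R_0$ into $[D_1,D_1',\dots,D_k,D_k']$. By Lemma~\ref{lem:couple},
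\[
\inv(L_0\Rightarrow R_0)\le4k+km\le(1+\eps)n
\]
for large $n$. Finally, add $n-km$ sources to $L_0$ and $n-km$ sinks to $R_0$, one at a time. This changes none of the three inversion numbers.
\end{proofof}

\begin{remark}\label{rem:limit}\rm
The bound in Lemma~\ref{lem:order}(b) is asymptotically tight. If $G$ is a complete graph of order much larger than $j$, then every orientation allowed there has imbalance $(1-o(1))e$. So~\eqref{eq:forward} with generic parts of bounded size cannot give a constant above $\frac34$. A complete solution of Problem~\ref{prob} by joins would have to control unboundedly many factors at once.
\end{remark}

\end{document}
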